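\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title{A Note on Centralizers, Langlands Duality and Torsion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a maximal torus of a compact Lie group with Weyl group $W$, and
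let $w \in W$. Niblo, Plymen and Wright conjectured that the homotopy type of
$T^w/C_W(w)$ is invariant under Langlands duality. We decide this conjecture
for all almost simple groups. It fails exactly for $\Spin(2n)$ and $\PSO(2n)$
with $n \geq 9$ and $n \neq 10, 12, 14$. The proof uses the description of
$C_W(w)$ by a complement in the normalizer of a parabolic subgroup. We then
use these complements to construct torsion in the $K$-theory of affine Hecke
algebras, which answers a question of Solleveld, and in the $K$-theory of
$p$-adic spin groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the Weyl group of a compact connected semisimple Lie group $G$. It
acts as a reflection group on a Euclidean space $V$, preserving a lattice
$\Lambda$ such that $T = V/\Lambda$ is a maximal torus of $G$. The dual
lattice $\Lambda^*$ gives a maximal torus $T^\vee = V/\Lambda^*$ of the
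Langlands dual group $G^\vee$. Each $w \in W$ determines a compact space
\[
  \Sec(\Lambda, w) = T^w / C_W(w),
\]
called a \emph{sector}. The disjoint union of the sectors, one for each
conjugacy class, is the extended quotient $T/\!/W$. With rational
coefficients, its cohomology computes the $K$-theory of the $C^*$-algebra of
the group $\Lambda^* \rtimes W$, and also that of the corresponding affine
Hecke algebras.

Two problems concern what happens beyond rational coefficients. Niblo, Plymen
and Wright~\cite{NPW1} showed that the rational $K$-theory is unchanged when
$G$ is replaced by $G^\vee$. They then proved, in type $A$~\cite{NPW2} and in
type $E_6$~\cite{NPW3}, that $\Sec(\Lambda,w)$ and $\Sec(\Lambda^*,w)$ are
even homotopy equivalent, and they conjectured in~\cite{NPW3} that this holds
for every dual pair. Solleveld~\cite{Sol18} computed the integral $K$-theory
of affine Hecke algebras for the root data of $\mathrm{GL}_n$,
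$\mathrm{SL}_n$, $\mathrm{PGL}_n$, $\mathrm{SO}_n$, $\mathrm{Sp}_{2n}$ and
$G_2$. All these groups are free abelian, and he left open whether torsion
occurs for any root datum.

In this note we settle both problems. The starting point is a theorem of
Konvalinka, Pfeiffer and R\"over~\cite{KPR}. If $W_J$ is the smallest
parabolic subgroup containing $w$, then $C_W(w)$ maps onto $N_W(W_J)/W_J$,
and in most cases this quotient lifts to a subgroup that commutes with $w$.
The first fact identifies the group that shapes a sector. The second lets us
build virtual characters out of $w$ and the lifted subgroup.

We call an element of $W(D_n)$ \emph{critical} if all its cycles are
positive, at least three of them have odd length, and no odd length occurs
twice. Critical elements exist if and only if $n \geq 9$ and
$n \neq 10, 12, 14$. The first example has cycle lengths $1, 3, 5$.

\begin{Theorem} \label{thm:1}
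Let $G$ be a compact connected almost simple Lie group and let $w \in W$.
\begin{enumerate}
\item The sectors $\Sec(\Lambda,w)$ and $\Sec(\Lambda^*,w)$ are homotopy
  equivalent, unless $G$ is $\Spin(2n)$ or $\PSO(2n)$ and $w$ is critical.
\item Let $w$ be critical with $k$ cycles of odd length. The sector for
  $\Spin(2n)$ is homotopy equivalent to $S^k$. The sector for $\PSO(2n)$ is
  homotopy equivalent to $\RP^k$ if $k$ is odd, and to the suspension
  $\Sigma\RP^{k-1}$ if $k$ is even.
\item If $W(D_n)$ has a critical element, then the extended quotients for
  $\Spin(2n)$ and $\PSO(2n)$ are not homotopy equivalent.
\end{enumerate}
\end{Theorem}

For $q > 0$, let $C_r^*(\tilde D_n, q)$ be the reduced $C^*$-completion of the
Hecke algebra with parameter $q$ of the affine Coxeter group of type
$\tilde D_n$. For $q = 1$ this is the group $C^*$-algebra. Let $d(n)$ be the
number of partitions of $n$ into at least three distinct odd parts.

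\begin{Theorem} \label{thm:2}
Let $n \geq 9$ be odd, so that $d(n) \geq 1$. For every $q > 0$, the group
$K_0(C_r^*(\tilde D_n, q))$ contains a subgroup isomorphic to
$(\Z/2)^{d(n)}$.
\end{Theorem}

For $k = 3$, the spaces in Theorem~\ref{thm:1}(ii) are the orbit spaces of the
space groups $F222$ and $I222$, which can be found in Dunbar's
list~\cite{Dunbar}. Torsion in the $K$-theory attached to $F222$ was found in
topological band theory by Shiozaki, Sato and Gomi~\cite{SSG}. These two facts
suggested our examples, but the proofs do not use them.

Section~\ref{sec:sectors} contains the general arguments about sectors, and
Section~\ref{sec:duality} proves Theorem~\ref{thm:1} type by type, quoting
\cite{NPW2,NPW3} for types $A$ and $E_6$. Theorem~\ref{thm:2} is proved in
Section~\ref{sec:torsion}. In Section~\ref{sec:applications} we deduce that
the reduced $C^*$-algebra of a split spin group over any non-archimedean local
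field can have torsion in its $K$-theory.

\section{Preliminaries.}

Let $S$ be a set of simple reflections of $W$. For $J \subseteq S$, the
normalizer of the parabolic subgroup $W_J$ is a semidirect product
$W_J \rtimes N_J$, where $N_J$ is the stabilizer of the set of simple roots
belonging to $J$~\cite{Howlett}. Up to conjugacy, every $w \in W$ has minimal
length in its class. Then the set $J = J(w)$ of simple reflections occurring
in $w$ generates the smallest parabolic subgroup containing $w$. This subgroup
$W_J$ is the pointwise stabilizer of the fixed space $V^w$.

\begin{Theorem}[{\cite[Theorem 3.1]{KPR}}] \label{thm:KPR}
If $w$ has minimal length in its class and $J = J(w)$, then
$C_W(w) W_J = N_W(W_J)$.
\end{Theorem}

Consequently $N_J$ acts faithfully on $V^w$, and it has the same image in
$\mathrm{GL}(V^w)$ as $C_W(w)$.

\subsection{Types \texorpdfstring{$B$ and $D$}{B and D}.}

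We write $W(B_n)$ for the group of signed permutations of the coordinates of
$V = \R^n$. A cycle is \emph{positive} or \emph{negative} according to the
product of its signs, and $W(D_n)$ consists of the elements with an even
number of negative cycles. Put
\[
  Q_n = \{x \in \Z^n : x_1 + \dots + x_n \text{ is even}\}, \qquad
  P_n = Q_n^* = \Z^n \cup (\tfrac12 + \Z)^n.
\]
The lattices of the groups of types $B_n$, $C_n$ and $D_n$ lie between $Q_n$
and $P_n$. In type $D_n$, the lattice $Q_n$ belongs to $\Spin(2n)$ and $P_n$
to $\PSO(2n)$.

For a set $B$ of coordinates, let $e_B \in \Z^n$ be its indicator vector and
let $\epsilon_B \in W(B_n)$ change the signs of the coordinates in $B$. A
partition $\lambda$ of $n$ divides the coordinates into consecutive
\emph{blocks}. Let $w_\lambda$ be the permutation that cycles through each
block. The vectors $e_B$ of the blocks form a basis of $V^{w_\lambda}$, and
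the smallest parabolic subgroup containing $w_\lambda$ is the Young subgroup
$W_\lambda$. Let $N_\lambda$ be the intersection with $W(D_n)$ of the group
generated by the $\epsilon_B$ of the blocks and the order-preserving
interchanges of blocks of equal size.

\begin{Proposition}[{\cite[Section 4.3]{KPR}}] \label{pro:complement}
Suppose that $\lambda$ has an odd part. Then $N_\lambda$ centralizes
$w_\lambda$, and it is a complement of $W_\lambda$ in its normalizer in
$W(D_n)$.
\end{Proposition}

\section{Sectors.} \label{sec:sectors}

Fix $w \in W$ of minimal length in its class, and put $J = J(w)$ and
$\Lambda^w = \Lambda \cap V^w$. The preimage of $T^w$ in $V$ is a disjoint
union of affine subspaces
\[
  E = t + V^w, \qquad (w-1)t \in \Lambda.
\]
These subspaces are permuted by $\Lambda \rtimes C_W(w)$. The stabilizer of
$E$ induces a crystallographic group $\Gamma_E$ on $E$, and the connected
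components of $\Sec(\Lambda,w)$ are the spaces $E/\Gamma_E$.

\begin{Lemma} \label{la:linear}
\leavevmode
\begin{enumerate}
\item If $C_W(w)$ preserves the image of $E$ in $T$, then the group of linear
  parts of $\Gamma_E$ is $N_J$.
\item If $T^w$ is connected, then
  $\Sec(\Lambda,w) = V^w/(\Lambda^w \rtimes N_J)$.
\item Suppose that $g \in C_W(w)$ acts on $V^w$ as a reflection, and that
  $(g-1)t \in \Lambda$ for some $t \in E$. Then $\Gamma_E$ contains a
  reflection with linear part $g|_{V^w}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{thm:KPR}. For (iii), use the map
$x \mapsto gx - (g-1)t$, which fixes $t$.
\end{proof}

The next lemma is essentially contained in~\cite{NPW3}. We include the short
proof.

\begin{Lemma} \label{la:betti}
The component group $\pi_0(T^w)$ is the torsion subgroup of
$\Lambda/(w-1)\Lambda$, and it is dual to $\pi_0((T^\vee)^w)$. The sectors
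$\Sec(\Lambda,w)$ and $\Sec(\Lambda^*,w)$ have the same Betti numbers.
\end{Lemma}

\begin{proof}
The map $t \mapsto (w-1)t$ identifies $\pi_0(T^w)$ with
$(\Lambda \cap (w-1)V)/(w-1)\Lambda$. The character group of $T^w$ is
$\Lambda^*/(w-1)\Lambda^*$, so $\pi_0(T^w)$ is dual to the torsion subgroup of
the latter. This proves the first sentence. Hence each $g \in C_W(w)$ fixes
equally many components of $T^w$ and of $(T^\vee)^w$. The trace of $g$ on
$H^i(T^w;\R)$ is this number times its trace on $\bigwedge^i V^w$. Now average
over $g$.
\end{proof}

Directions in which there are mirrors do not contribute to the homotopy type.

\begin{Proposition} \label{pro:fold}
Let $\Gamma$ be a crystallographic group of a Euclidean space $E$, and let
$\mathcal R \subseteq \Gamma$ be a set of reflections that is closed under
conjugation. Let $U$ be the space of vectors parallel to all mirrors of
$\mathcal R$. Then $\Gamma$ induces a crystallographic group $\Gamma'$ on
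$E' = E/U^\perp$, and $E/\Gamma$ is homotopy equivalent to $E'/\Gamma'$. In
particular, $E/\Gamma$ is contractible if $U = 0$, and it is homotopy
equivalent to a point or a circle if $\dim U = 1$.
\end{Proposition}

\begin{proof}
The group $\Gamma$ preserves the decomposition $E = E/U \times E'$. Its normal
subgroup $\Gamma_0 = \langle \mathcal R \rangle$ acts trivially on $E'$ and as
a reflection group on $E/U$. The normals of the mirrors span $U^\perp$, and
each mirror has parallel mirrors at regular distances. So a closed chamber $C$
of $\Gamma_0$ in $E/U$ is a compact convex polytope. It is a strict
fundamental domain, and $\Gamma = \Gamma_0 \rtimes \Omega$, where $\Omega$ is
the stabilizer of $C \times E'$. Thus $E/\Gamma = (C \times E')/\Omega$.

As $C$ is compact, $\Omega$ acts properly and cocompactly on $E'$, with the
same image $\Gamma'$ as $\Gamma$. Shrinking $C$ linearly to its barycenter is
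an $\Omega$-equivariant deformation retraction of $C \times E'$ onto a copy
of~$E'$.
\end{proof}

Let $U(w)$ be the orthogonal complement in $V^w$ of the roots fixed by $w$.
These are the roots orthogonal to the simple roots of $J$.

\begin{Corollary} \label{cor:roots}
Every component of $\Sec(\Lambda,w)$ is homotopy equivalent to the quotient of
$U(w)$ by a crystallographic group.
\end{Corollary}

\begin{proof}
If the root $\alpha$ lies in $V^w$, then $s_\alpha$ centralizes $w$, and every
$E$ contains a point orthogonal to $\alpha$. By Lemma~\ref{la:linear}(iii),
$\Gamma_E$ contains a reflection with normal $\alpha$. Apply
Proposition~\ref{pro:fold} to the set of all such reflections.
\end{proof}

\section{Duality.} \label{sec:duality}

We now prove Theorem~\ref{thm:1}. Types $A$ and $E_6$ are treated
in~\cite{NPW2,NPW3}, and in type $E_8$ we have $\Lambda = \Lambda^*$.

\subsection{Types \texorpdfstring{$B$ and $C$}{B and C}.}

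The following proposition also covers most classes in type $D$.

\begin{Proposition} \label{pro:b}
Let $W$ be $W(B_n)$ or $W(D_n)$, and let $\Lambda$ be a $W$-stable lattice
with $Q_n \subseteq \Lambda \subseteq P_n$. Suppose that $W = W(B_n)$, or that
$w$ has a negative cycle, or that $w$ has no cycle of odd length. Then every
component of $\Sec(\Lambda,w)$ is contractible.
\end{Proposition}

\begin{proof}
Conjugation by $W(B_n)$ preserves the hypotheses, so we may assume that the
positive cycles of $w$ involve no signs. Then $V^w$ is spanned by the vectors
$e_B$, where $B$ runs over the supports of the positive cycles. Fix
$E = t + V^w$ and a positive cycle $c$ with support $B$. By
Proposition~\ref{pro:fold}, it suffices to find a reflection in $\Gamma_E$
with normal $e_B$. We use Lemma~\ref{la:linear}(iii), and we are free to
change $t$ by multiples of $e_B$.

Suppose first that $(w-1)t \in \Z^n$. The coordinates of $t$ in $B$ are
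congruent modulo $\Z$, and we may take them to be integers. Then
$(\epsilon_B - 1)t \in 2\Z^n \subseteq \Lambda$, so $g = \epsilon_B$ will
serve if it lies in $W$. If it does not, then $W = W(D_n)$ and $|B|$ is odd,
so $w$ has a negative cycle $c'$. The element $g = \epsilon_B c'$ lies in
$C_W(w)$ and acts on $V^w$ like $\epsilon_B$, and $(g-1)t \in \Z^n$. Adding
$\frac12 e_B$ to $t$ subtracts $e_B$ from $(g-1)t$. Since $|B|$ is odd, one of
these two choices of $t$ gives $(g-1)t \in Q_n$.

Now suppose that $(w-1)t \in (\frac12 + \Z)^n$. Then $|B|$ is even, and we may
assume that the coordinates of $t$ along $c$ alternate between $\frac14$ and
$-\frac14$ modulo $\Z$. Take $g = \epsilon_B c \in C_W(w)$. The coordinates of
$(g-1)t$ are integers, and their sum is $-2\sum_{i \in B} t_i$. This is even,
because $\sum_{i \in B} t_i$ is an integer. So $(g-1)t \in Q_n$.
\end{proof}

By Lemma~\ref{la:betti}, dual sectors have the same number of components.
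Hence they are homotopy equivalent in all these cases.

\subsection{Type \texorpdfstring{$D$}{D}.}

The remaining classes of $W = W(D_n)$ are those of the elements $w_\lambda$,
where $\lambda$ has an odd part. The lattice $\Z^n$ is self-dual. For even $n$
there are two half-spin lattices, and the dual of each is one of the two. If
$B$ is a block of odd size, then $\epsilon_B$ interchanges these lattices,
commutes with $w_\lambda$ and normalizes $W$. So their sectors for $w_\lambda$
are homeomorphic. Only $Q_n$ and $P_n$ are left.

\begin{Proposition} \label{pro:d}
Let $\lambda$ be a partition of $n$ with $k \geq 1$ odd parts.
\begin{enumerate}
\item If an odd part is repeated, then $\Sec(Q_n, w_\lambda)$ and
  $\Sec(P_n, w_\lambda)$ are contractible.
\item Otherwise $\Sec(Q_n, w_\lambda) \simeq S^k$, while
  $\Sec(P_n, w_\lambda) \simeq \RP^k$ for odd $k$ and
  $\Sec(P_n, w_\lambda) \simeq \Sigma\RP^{k-1}$ for even $k$.
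\end{enumerate}
\end{Proposition}

\begin{proof}
Let $w = w_\lambda$ and let $\Lambda$ be $Q_n$ or $P_n$. Suppose that
$(w-1)t \in \Lambda$. The coordinates of $(w-1)t$ sum to zero over a block of
odd size, so they cannot all lie in $\frac12 + \Z$. Hence they are integers,
and $t \in V^w + \Z^n$. A block of odd size also gives
$\Z^n \subseteq V^w + Q_n$. Thus $T^w$ is connected. By
Lemma~\ref{la:linear}(ii) and Proposition~\ref{pro:complement}, the sector is
$V^w/(\Lambda^w \rtimes N_\lambda)$.

The group $N_\lambda$ contains reflections of $V^w$ with normal $e_B$ for each
block of even size, and with normals $e_B \pm e_{B'}$ for each pair of blocks
of the same odd size. Apply Proposition~\ref{pro:fold} to all reflections with
these normals. The space $U$ is spanned by the $e_B$ of the blocks whose size
is odd and not repeated.

If some odd part is repeated, then every sign change of these basis vectors is
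induced by an element of $N_\lambda$. A second application of
Proposition~\ref{pro:fold} proves (i).

Otherwise $U \cong \R^k$, the group $N_\lambda$ induces the group $M$ of all
even sign changes, and $\Lambda^w$ projects onto $Q_k$ or $P_k$, respectively.
It remains to identify $\R^k/(Q_k \rtimes M)$ and $\R^k/(P_k \rtimes M)$. The
functions
\[
  c_i = \cos 2\pi x_i \quad (1 \leq i \leq k), \qquad
  s = \prod_{i=1}^k \sin 2\pi x_i
\]
identify $\R^k/(\Z^k \rtimes M)$ with
\[
  Y = \Bigl\{(c,s) \in [-1,1]^k \times \R : s^2 = \prod_i (1 - c_i^2)\Bigr\}.
\]
This is the double of a cube along its boundary. It is homeomorphic to $S^k$,
compatibly with all sign changes of the $k+1$ coordinates. Adding $\frac12$ to
$x_i$ changes the signs of $c_i$ and $s$.

Therefore $P_k/\Z^k$ acts on $Y$ by $(c,s) \mapsto (-c, (-1)^k s)$. The
quotient is $\RP^k$ for odd $k$ and $\Sigma\RP^{k-1}$ for even $k$.

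For the other lattice, rescale $Q_k$ to $\frac12 Q_k \supseteq \Z^k$. The
group $\frac12 Q_k/\Z^k$ fixes $s$ and acts on $c$ by all even sign changes.
So the quotient is the suspension of $S^{k-1}/M$. The space $S^{k-1}/M$ is the
double of a $(k-1)$-simplex, and its suspension is $S^k$.
\end{proof}

For $k \leq 2$ the two spaces in (ii) are homeomorphic. For $k \geq 3$, which
is the critical case, the integral homology of the second has $2$-torsion. By
Propositions~\ref{pro:b} and~\ref{pro:d}, every component of the extended
quotient for $\Spin(2n)$ is contractible or homotopy equivalent to a sphere.
This proves Theorem~\ref{thm:1} in type $D$, including parts (ii) and (iii).

\subsection{Exceptional Types.}

If every component of a sector is homotopy equivalent to a point, $S^1$ or
$S^2$, then its Betti numbers determine its homotopy type. By
Lemma~\ref{la:betti}, the next result therefore completes the proof of
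Theorem~\ref{thm:1}.

\begin{Proposition}
In types $G_2$, $F_4$ and $E_7$, every component of every sector is homotopy
equivalent to a point, $S^1$ or $S^2$.
\end{Proposition}

\begin{proof}
By Corollary~\ref{cor:roots}, this holds whenever $\dim U(w) \leq 1$. That
covers type $G_2$. It also covers type $F_4$, where the roots orthogonal to
$J$ span $V^w$ as soon as $|J| \leq 2$.

In type $E_7$ we may assume $1 \leq |J| \leq 5$. The table lists the type of
$J$, the type of the system $J^\perp$ of roots orthogonal to $J$, and
$u = \dim U(w)$; see~\cite{Howlett}.
\[
\begin{array}{llc|llc|llc}
\hline
J & J^\perp & u & J & J^\perp & u & J & J^\perp & u \\
\hline
A_1 & D_6 & 0 & A_2{+}2A_1 & A_1 & 2 & A_3{+}2A_1 & A_1 & 1 \\
2A_1 & D_4{+}A_1 & 0 & 2A_2 & A_2 & 1 & A_3{+}A_2 & A_1 & 1 \\
A_2 & A_5 & 0 & (A_3{+}A_1)' & 2A_1 & 1 & A_4{+}A_1 & \varnothing & 2 \\
(3A_1)' & 4A_1 & 0 & (A_3{+}A_1)'' & A_3 & 0 & A_5' & A_1 & 1 \\
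(3A_1)'' & D_4 & 0 & A_4 & A_2 & 1 & A_5'' & A_2 & 0 \\
A_2{+}A_1 & A_3 & 1 & D_4 & 3A_1 & 0 & D_4{+}A_1 & 2A_1 & 0 \\
A_3 & A_3{+}A_1 & 0 & A_2{+}3A_1 & \varnothing & 2 & D_5 & A_1 & 1 \\
4A_1 & 3A_1 & 0 & 2A_2{+}A_1 & \varnothing & 2 & & & \\
\hline
\end{array}
\]
Four cases with $u = 2$ remain. In each of them all factors of $W_J$ have type
$A$, so $w$ is a Coxeter element of $W_J$. Let $Q$ and $P$ be the root and
weight lattices, and let $Q_J$ be spanned by the simple roots of $J$. Applying
$w - 1$ to the fundamental weights shows that $(w-1)P = Q_J$. By
Lemma~\ref{la:betti}, for either lattice the number of components of $T^w$ is
the order of $(P \cap \R Q_J)/Q_J$. This group embeds in $P/Q \cong \Z/2$.

The factors $A_2$ and $A_4$ have odd index of connection. So a nonzero element
of this group is represented by half the sum of the simple roots of $j$
factors $A_1$, a vector of squared length $j/2$. The vectors in
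$P \setminus Q$ have squared length in $\frac32 + 2\Z$. Hence $T^w$ is
connected unless $J$ has type $A_2 + 3A_1$, and then it has at most two
components.

In all four cases, then, $C_W(w)$ preserves every component. By
Lemma~\ref{la:linear}(i), the plane crystallographic group of
Corollary~\ref{cor:roots} has the image of $N_J$ as its point group. This
image contains $-1$, because $-1 \in W$. The orbit space of such a plane group
is a disc or a sphere, with one exception~\cite{Conway}. The exception is
$pgg$, whose point group has order $4$ and does not lift to a subgroup.

If $T^w$ is connected, the point group lifts by Lemma~\ref{la:linear}(ii). If
$J$ has type $A_2 + 3A_1$, then $U(w) = V^w$ and $N_J \cong W(G_2)$ has order
$12$~\cite{Howlett}. So $pgg$ does not occur.
\end{proof}

\section{Torsion.} \label{sec:torsion}

In this section we prove Theorem~\ref{thm:2}. Let $n \geq 9$ be odd, let
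$W = W(D_n)$, and let $\DD$ be the set of partitions of $n$ into at least
three distinct odd parts. We write $R(H)$ for the group of virtual characters
of a finite group $H$.

\subsection{Virtual Characters.}

Let $I \subseteq R(W)$ be spanned by the characters induced from the
stabilizers $W_x$ of the vectors $x \in \Z^n \setminus Q_n$. These stabilizers
are parabolic subgroups.

Let $\lambda \in \DD$ have blocks $B_1, \dots, B_k$. Then $k$ is odd, and the
centralizer complement $N_\lambda$ consists of the products of an even number
of the $\epsilon_{B_i}$. Put $\phi_\lambda = \Ind_{W_\lambda}^W \sgn$, and
define a class function $\psi_\lambda$ on $W$ by
\begin{equation} \label{eq:psi}
  \langle \psi_\lambda, \chi \rangle
  = \frac{1}{|N_\lambda|} \sum_{g \in N_\lambda} \chi(w_\lambda g)
  \qquad (\chi \in R(W)).
\end{equation}

\begin{Proposition} \label{pro:psi}
Let $\lambda, \mu \in \DD$.
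\begin{enumerate}
\item $\psi_\lambda \in R(W)$ and $2\psi_\lambda \in I$.
\item $\langle \psi_\lambda, \phi_\lambda \rangle = 1$.
\item $\langle \psi_\lambda, \phi_\mu \rangle = 0$ if $\mu \neq \lambda$ and
  $\mu$ has at least as many parts as $\lambda$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $w = w_\lambda$ and $N = N_\lambda$.

(i) Since $N$ commutes with $w$, the right-hand side of \eqref{eq:psi}, for a
character $\chi$, is the trace of $w$ on the $N$-fixed vectors. So it is an
algebraic integer. It is also rational, as the characters of Weyl groups are
rational. Hence $\psi_\lambda \in R(W)$.

Let $\sigma_i \colon N \to \{\pm 1\}$ record the sign on $B_i$, let $N_i$ be
its kernel, and put $\eta_i = (-1)^{i-1} \sigma_1 \cdots \sigma_{i-1}$. As $k$
is odd and $\sigma_1 \cdots \sigma_k = 1$, a telescoping sum gives
\[
  \sum_{i=1}^k \eta_i (1 + \sigma_i)
  = 1 + (-1)^{k-1} \sigma_1 \cdots \sigma_k = 2.
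\]
Each $N_i$ has index $2$ in $N$. Therefore
\[
  2\langle \psi_\lambda, \chi \rangle
  = \sum_{i=1}^k \frac{1}{|N_i|} \sum_{g \in N_i} \eta_i(g) \chi(wg).
\]
Both $w$ and $N_i$ lie in the stabilizer $W_i$ of
$e_{B_i} \in \Z^n \setminus Q_n$. The $i$th summand thus makes sense for every
character of $W_i$, and up to sign it is the trace of $w$ on a common
eigenspace of $N_i$. As before it is an integer, so it is given by the inner
product with some $\xi_i \in R(W_i)$. By Frobenius reciprocity,
$2\psi_\lambda = \sum_i \Ind_{W_i}^W \xi_i \in I$.

(ii), (iii) If $1 \neq g \in N$, then $wg$ has a negative cycle, since the
blocks have odd size. So no conjugate of $wg$ lies in $W_\mu$, and
$\langle \psi_\lambda, \phi_\mu \rangle = \phi_\mu(w)/|N|$. This vanishes
unless $\lambda$ refines $\mu$, which proves (iii).

Because $W_\lambda$ is the smallest parabolic subgroup containing $w$, we have
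$x^{-1}wx \in W_\lambda$ if and only if $x$ normalizes $W_\lambda$. As
$\sgn(w) = 1$, Proposition~\ref{pro:complement} yields
$\phi_\lambda(w) = |N_W(W_\lambda)/W_\lambda| = |N|$.
\end{proof}

\subsection{Hecke Algebras.}

The group $Q_n \rtimes W$ is the Coxeter group of type $\tilde D_n$, and
$\Z^n \rtimes W$ is its extension by an involution $\omega$ of length zero.
Let $\HH \subset \tilde\HH$ be the Hecke algebras of these two groups. They
have bases $(h_x)$ with $h_x h_y = h_{xy}$ whenever the lengths add, and
\[
  (h_s - q^{1/2})(h_s + q^{-1/2}) = 0
\]
for the simple reflections $s$. Their completions in the regular
representation, in which the $h_x$ are orthonormal, are
$A = C_r^*(\tilde D_n, q)$ and $\tilde A = A \oplus Ao$. Here $o = h_\omega$
is a self-adjoint unitary that normalizes $A$. Let $\gamma$ be the
automorphism of $\tilde A$ that fixes $A$ pointwise and sends $o$ to $-o$. The
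substitution $h_s \mapsto -h_s$ identifies the algebras $A$ for $q$ and
$q^{-1}$, so we assume $q \geq 1$.

For $K \subseteq S$, let $\HH_K$ be the finite-dimensional algebra generated
by the $h_s$ with $s \in K$. Tits's deformation theorem identifies
$K_0(\HH_K)$ with $R(W_K)$, compatibly with induction and inner
products~\cite[Sections 7.4 and 9.1]{GP}. The character
$h_s \mapsto -q^{-1/2}$ corresponds to $\sgn$.

We also need the Bernstein elements $\theta_x \in \tilde\HH$ for
$x \in \Z^n$~\cite{Lusztig}. They satisfy $\theta_x\theta_y = \theta_{x+y}$
and $\theta_0 = 1$, and they form a basis of $\tilde\HH$ over $\HH_S$. If
$s \in S$ fixes $x$, then $h_s$ commutes with $\theta_x$. Moreover
$\gamma(\theta_x) = z(x)\theta_x$, where $z(x) = (-1)^{x_1 + \dots + x_n}$.

Define a homomorphism
\[
  \kappa \colon R(W) = K_0(\HH_S) \longrightarrow K_0(A), \qquad
  [p] \longmapsto [p] - [opo],
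\]
where $p$ is a projection in a matrix algebra over $\HH_S$.

\begin{Lemma} \label{la:kill}
The map $\kappa$ vanishes on $I$.
\end{Lemma}

\begin{proof}
Let $x \in \Z^n \setminus Q_n$. We may assume that $x$ is dominant, so that
$W_x = W_K$ for some $K \subseteq S$. A character induced from $W_K$ is
represented by a projection $p$ over $\HH_K$, and $p$ commutes with
$\theta_x$. The element $o\theta_x$ is fixed by $\gamma$, so it is a unit of
$\HH$. It conjugates $p$ to $opo$.
\end{proof}

\subsection{Non-vanishing.}

Fix $\mu \in \DD$ with $k$ parts, and write $W_\mu = W_J$. Let
$\mathbb T \cong U(1)^k$ be the torus of those unitary characters of $\Z^n$
that factor through the coordinate sums over the blocks. It contains $z$. By
Proposition~\ref{pro:complement}, $N_J$ acts on $\mathbb T$ by inverting any
even number of the coordinates.

Let $\rho_J$ be half the sum of the positive roots of $W_J$. For
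$t \in \mathbb T$, let $\pi_t$ be the representation of $\tilde\HH$ induced
from the twisted Steinberg character
\[
  h_s \mapsto -q^{-1/2} \quad (s \in J), \qquad
  \theta_x \mapsto t(x)\, q^{-\langle x, \rho_J \rangle} \quad (x \in \Z^n)
\]
of the subalgebra generated by these elements. By construction, the
restriction of $\pi_t$ to $\HH_S$ corresponds to $\phi_\mu$, and
$\pi_t \circ \gamma \cong \pi_{zt}$. We use the following standard properties
of unitary parabolic induction.

\begin{Theorem}[{\cite{Opdam,DO}; see also \cite[Section 3]{Sol12}}]
\label{thm:family}
The representations $\pi_t$ extend to $*$-representations of $\tilde A$ on a
finite-dimensional Hilbert space independent of $t$, and $t \mapsto \pi_t(a)$
is continuous for every $a \in \tilde A$. Moreover $\pi_{gt} \cong \pi_t$ for
all $g \in N_J$.
\end{Theorem}

For $q > 1$ this is the case of the cited results in which one induces the
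Steinberg representation, which belongs to the discrete series and is
invariant under $N_J$. For $q = 1$ it is elementary. In that case
$\pi_t$ is induced from the character $t \otimes \sgn$ of the subgroup
$\Z^n \rtimes W_J$, which is normalized by $N_J$, and the group
$\Z^n \rtimes W$ is amenable.

\begin{Proposition} \label{pro:parity}
If $\psi \in R(W)$ and $\kappa(\psi) = 0$, then
$\langle \psi, \phi_\mu \rangle$ is even.
\end{Proposition}

\begin{proof}
Write $\psi = [p] - [p']$ with projections $p, p'$ over $\HH_S$. Since
$\kappa(\psi) = 0$, for large $r$ the projections
\[
  p_1 = p \oplus op'o \oplus 1_r, \qquad p_2 = opo \oplus p' \oplus 1_r
\]
are equivalent over $A$. So there is a matrix $v$ over $A$ with $v^*v = p_1$
and $vv^* = p_2$. The matrix $u = op \oplus p'o \oplus 1_r$ over $\tilde A$
satisfies the same two equations. Hence
\[
  y = v^*u + (1 - p_1)
\]
is a unitary matrix over $\tilde A$. From $\gamma(v) = v$ and
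$\gamma(o) = -o$ we obtain
\[
  \gamma(y) = y\bigl(1 - 2(p \oplus op'o \oplus 0)\bigr).
\]

Consider the continuous function $f \colon \mathbb T \to U(1)$ given by
$f(t) = \det \pi_t(y)$. Its value depends only on the equivalence class of
$\pi_t$. So $f$ is invariant under $N_J$, by Theorem~\ref{thm:family}. The
ranks of $\pi_t(p)$ and $\pi_t(op'o)$ differ by
$\langle \psi, \phi_\mu \rangle$. Therefore
\begin{equation} \label{eq:sign}
  f(zt) = \det \pi_t(\gamma(y)) = (-1)^{\langle \psi, \phi_\mu \rangle} f(t).
\end{equation}

As $k \geq 2$, every coordinate of $\mathbb T$ is inverted by some element of
$N_J$. Thus $f$ has winding number zero in each coordinate, and $f = e^{iF}$
for a continuous real function $F$. By \eqref{eq:sign}, the difference
$F(zt) - F(t)$ is constant on the connected space $\mathbb T$. It changes sign
when $t$ is replaced by $zt$, so it is zero. Hence the sign in
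\eqref{eq:sign} is $+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{pro:psi}(i) and Lemma~\ref{la:kill}, we have
$2\kappa(\psi_\lambda) = 0$ for all $\lambda \in \DD$. Let $\psi$ be the sum
of the $\psi_\lambda$ over a nonempty subset of $\DD$, and choose $\mu$ in
this subset with the largest number of parts. Then
$\langle \psi, \phi_\mu \rangle = 1$ by Proposition~\ref{pro:psi}(ii) and
(iii). So $\kappa(\psi) \neq 0$ by Proposition~\ref{pro:parity}. The $d(n)$
classes $\kappa(\psi_\lambda)$ are therefore linearly independent over $\Z/2$.
\end{proof}

\section{Applications.} \label{sec:applications}

Throughout this section, $n \geq 9$ is odd. We first pass from Hecke algebras
to $p$-adic groups.

\begin{Corollary}
Let $F$ be a non-archimedean local field and let $\mathbf G = \Spin_{2n}(F)$
be the split spin group. Then $K_0(C_r^*(\mathbf G))$ contains
$(\Z/2)^{d(n)}$.
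\end{Corollary}

\begin{proof}
Let $e \in C_r^*(\mathbf G)$ be the projection given by averaging over an
Iwahori subgroup, and let $q$ be the order of the residue field. Then
$eC_r^*(\mathbf G)e \cong C_r^*(\tilde D_n, q)$, and the closed ideal
generated by $e$ is a direct summand of $C_r^*(\mathbf G)$ in the Bernstein
decomposition~\cite{IM,BHK}. This ideal is Morita equivalent to
$eC_r^*(\mathbf G)e$. So the group in Theorem~\ref{thm:2} is a direct summand
of $K_0(C_r^*(\mathbf G))$.
\end{proof}

Langlands duality moves the torsion to the other degree.

\begin{Corollary}
The group $K_1(C_r^*(P_n \rtimes W(D_n)))$ contains $(\Z/2)^{d(n)}$.
\end{Corollary}

\begin{proof}
Put $A' = C_r^*(P_n \rtimes W(D_n))$. By~\cite{NPW1}, the group
$K_0(C_r^*(\tilde D_n, 1))$ is isomorphic to the $K$-homology group $K^0(A')$.
The $K$-groups of $A'$ are finitely generated. By the universal coefficient
theorem, $K^0(A')$ and $K_1(A')$ have isomorphic torsion subgroups.
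\end{proof}

Unlike Theorem~\ref{thm:1}, Theorem~\ref{thm:2} is not a classification. We
have not determined the whole torsion subgroup in type $D_n$, nor the full
list of root data for which torsion occurs.

\end{document}
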